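\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\spec}{Sp}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Index}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Herm}{Herm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}\newcommand{\one}{\mathbf 1}\newcommand{\dd}{\mathfrak d}
\newcommand{\BDI}{\mathrm{BDI}}\newcommand{\Hb}{H_{\rm b}}
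\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}\newcommand{\avg}[1]{\langle #1\rangle}

\title{\bf Topological Anderson insulators of any order:\\ mobility gaps and interface indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}\noindent
We study two-dimensional elliptic systems $P$ perturbed by a large alloy oscillating at scale $\eps$, with Born correction $M$. Bal showed that rare regions may fill the gap of $P+M$ with spectrum, and that an interface index along cuts avoiding these regions equals the bulk-difference invariant of $P+M$ and $P$, for two classes of first- and second-order models. We prove this for every elliptic system and every matrix-valued alloy whose Born integral converges or diverges logarithmically. We then prove that the gap of $P+M$ is a mobility gap when the couplings have a H\"older continuous law. For an arbitrary bounded law, fixed-energy localization holds outside a set of energies of measure $O(\eps^\infty)$. In both cases the invariant is also the index of a regularized Toeplitz operator along a fixed straight cut. For H\"older laws, a non-zero invariant forces the localization length to diverge at an intermediate disorder strength. The results apply to the BHZ model with uniform on-site disorder.
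\end{abstract}

\noindent\textbf{Keywords:} Topological Anderson insulator; homogenization; mobility gap; multiscale analysis; Cartan estimate; bulk--edge correspondence.

\medskip\noindent\textbf{MSC codes:} 35B27, 47A53, 47B80, 82B44.

\section{Introduction}

This paper concerns insulators that are made topological by disorder. The effect was found numerically in the Bernevig--Hughes--Zhang (BHZ) model \cite{LCJS}. It was explained in \cite{GWATB} by the Born approximation, in which disorder replaces the clean operator $P$ by $P+M$ for a constant matrix $M$, and $P+M$ may lie in another phase. To justify this picture, one must show that the disordered system carries the invariant of $P+M$, and that it is an insulator.

The first question was answered by Bal \cite{Bal26} for two classes of alloys oscillating at a small scale $\eps$. Rare regions may produce spectrum inside the gap of $P+M$, which is then called a {\em pseudo-gap}. The interface index is therefore computed along a random cut that avoids these regions. Theorems 2.13 and 2.14 of \cite{Bal26} identify it with the bulk-difference invariant $\BDI(P+M,P)$. The former treats first-order systems whose single-site profile has vanishing moments of orders $0$ and $1$. The latter treats scalar disorder and second-order principal symbols of the form $A\,q(\xi)$, with $A$ a matrix and $q$ a scalar quadratic form. Localization in the pseudo-gap, an index along a fixed cut, subcritical second-order alloys, and matrix-valued critical disorder are left open in \cite[\S S5]{Bal26}.

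We first remove the structural restrictions. Theorem~\ref{thm:cut} holds for every order, every elliptic symbol and every matrix-valued profile, up to and including the threshold at which the Born integral diverges. For orders one and two, no moment condition remains. A single argument covers the subcritical and critical regimes. It measures the potential locally in $W^{-k/2,6}$ and uses only the first corrector.

We next prove that the pseudo-gap is a mobility gap (Theorem~\ref{thm:loc}). The operator is not monotone in the couplings and need not be semibounded, so the usual Wegner estimates do not apply. Moreover, a unit square contains $\eps^{-2}$ couplings, while at criticality it is bad with a probability that is only a small power of $\eps$. We run a multiscale analysis from the scale $\log(1/\eps)$, based on a Cartan estimate that depends only logarithmically on the number of variables. Localization then gives the index along the straight cut (Theorem~\ref{thm:straight}) and a transition in the disorder strength (Corollary~\ref{cor:trans}).

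\medskip\noindent{\bf Related work and outline.} The model, the deformed cuts, their construction by percolation, and the use of a relative unitary in section~\ref{sec:cut} come from \cite{Bal26}. See \cite{BalDang} for periodic fluctuations and \cite{DGJ} for annealed homogenization of regularized Dirac operators. Multiscale analysis goes back to \cite{FS,vDK}. Replacing the Wegner estimate by resampling and Cartan's lemma is an idea of Bourgain \cite{Bourgain}, developed by Kr\"uger \cite{Kruger}. These works treat lattice models with bounded densities, and their Cartan estimates lose the number of variables in the exponent. See also \cite{ESS}. Dimension-free estimates for Lebesgue measure are in \cite{NSV}. Ours holds for product H\"older measures and is in the spirit of the sublevel estimates of \cite{CCW}. The passage from fixed to variable energy adapts ideas of \cite{ETV,Chulaevsky}. Edge invariants regularized by the localized bulk states appear in \cite{EGS,BSS}, and the algebra of local and confined operators in \cite{ST,BSS}. Absolutely continuous edge spectrum is derived from a mobility gap in \cite{BY}. Delocalization forced by a jump of an index is the mechanism of \cite{GKS,PRR}.

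Section~\ref{sec:setting} states the results and section~\ref{sec:appl} gives applications. Sections~\ref{sec:local} to~\ref{sec:straight} contain the proofs, and appendix~\ref{app:cartan} proves the Cartan estimate.

\section{Setting and main results}\label{sec:setting}

\paragraph{Notation.} We write $D=-i\nabla$, $\avg\xi=(1+|\xi|^2)^{1/2}$ and $\hat w(p)=\int w(y)e^{-ip\cdot y}dy$. The norm of $H^s$ is $\|\cdot\|_s$, and $\|\cdot\|=\|\cdot\|_0$. Distances in physical space are in the sup norm. For $x\in\Z^2$, $\one_x$ is the indicator of $x+[0,1)^2$. An {\em $L$-square} $B$ is a half-open square with integer center whose side $L$ is a power of two, and $tB$ is the concentric square of side $tL$. It is a {\em grid square} if its center lies in $\frac L2\Z^2$. The cores $\frac12B$ of the grid $L$-squares tile the plane. We take $1/\eps$ to be an integer. For general $\eps$, all squares, tori and cutoffs are dilated by $\eps\lceil1/\eps\rceil\in[1,2]$, and the estimates are uniform in this factor. Constants $C,c$ never depend on $\eps$.

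\medskip\noindent\textbf{(i) Operators and alloys.} We assume:

\smallskip\noindent[P] $P=\sum_{|\alpha|\le k}A_\alpha D^\alpha$ acts on $L^2(\R^2;\C^N)$, with $k\ge1$ and $A_\alpha\in\Herm(N)$, and its principal symbol $P_k(\xi)$ is invertible for $\xi\ne0$.

\smallskip\noindent The random potential is
\[
V(x)=a_\eps\sum_{j\in\Z^2}\omega_j\,w(x/\eps-j),\qquad w\in C_c^\infty(\R^2;\Herm(N)).
\]
The couplings $\omega_j$ are i.i.d., with law $\mu$ on $[-1,1]$, mean $\bar\omega$ and variance $\mathsf v$. Put $\lambda_\eps=(\log(1/\eps))^{-1/2}$.

\smallskip\noindent[W] $\bar\omega\int w=0$, and one of the following holds.

(a) {\em Subcritical case.} $\hat w(p)=O(|p|^\nu)$ at $p=0$ with $\nu=\lfloor k/2\rfloor$. Then $a_\eps=\eps^{-k/2}$ and
\begin{equation}\label{eq:Msub}
M=-\frac{\mathsf v}{(2\pi)^2}\int_{\R^2}\hat w(p)^*P_k(p)^{-1}\hat w(p)\,dp-\bar\omega^2\sum_{p\in2\pi\Z^2\setminus0}\hat w(p)^*P_k(p)^{-1}\hat w(p).
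\end{equation}

(b) {\em Critical case.} $k$ is even and $\hat w(p)=w_\nu(p)+O(|p|^{\nu+1})$, with $w_\nu$ a homogeneous polynomial of degree $\nu=k/2-1$. Then $a_\eps=\lambda_\eps\eps^{-k/2}$ and
\begin{equation}\label{eq:Mcrit}
M=-\frac{\mathsf v}{(2\pi)^2}\int_{S^1}w_\nu(e)^*P_k(e)^{-1}w_\nu(e)\,de .
\end{equation}

These are exactly the cases in which $\int|\hat w|^2|p|^{-k}dp$ converges or diverges logarithmically. Every profile is allowed when $k\le2$. The condition $\bar\omega\int w=0$ prevents the mean of $V$ from diverging. The matrices \eqref{eq:Msub} and \eqref{eq:Mcrit} extend $M_{\rm Born}$ and $M_{\rm crit}$ of \cite{Bal26}, with the disorder strength absorbed in $w$.

\medskip\noindent\textbf{(ii) The index along deformed cuts.} Let $\rho=\rho(x_2)$ be smooth and real, with $\rho=1$ for $x_2\le-1$ and $\rho=0$ for $x_2\ge1$. The bulk, interface and homogenized operators are
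\[
\Hb=P+V,\qquad H=P+\rho V,\qquad H^0=P+\rho^2M .
\]
For the statements on indices we assume:

\smallskip\noindent[G] $P$ and $P+M$ have no spectrum in $(-g,g)$, for some $g>0$.

\smallskip\noindent Let $\varphi$ be smooth and increase from $0$ to $1$, with $\supp\varphi'\subset(-g,g)$. Set $U(H)=e^{2\pi i\varphi(H)}=I+S(H)$, so that $S\in C_c^\infty(-g,g)$. For a unitary $Y$, let $T(Y)=\Pi Y\Pi+I-\Pi$ with $\Pi=\one_{\{x_1\ge0\}}$. We use the bulk-edge correspondence for the deterministic operator $H^0$ (\cite{Bal22,QB}; see \cite[Prop.~2.3 and Lemma~6.3]{Bal26}): $[U(H^0),\Pi]$ is compact, $\|\one_{\{|x_2|>X\}}S(H^0)\|\to0$ as $X\to\infty$, and
\begin{equation}\label{eq:BEC}
\Ind T(U(H^0))=\BDI(P+M,P):=c(P+M)-c(P).
\end{equation}
Here $c(h)=\frac i{2\pi}\int_{\R^2}\operatorname{tr}(\Pi_h\,d\Pi_h\wedge d\Pi_h)$, with $\Pi_h$ the negative spectral projector of the symbol $h$.

As in \cite{Bal26}, a {\em cut} is a measurable partition $\R^2=\cL\cup\cR$ such that $\cR$ differs from $\{x_1\ge0\}$ by a bounded set in each horizontal strip. It {\em avoids} a set $\cU$ at distance $\dd$ if $\dist(\cU\cap\cL,\cR)\ge\dd$ and $\dist(\cU\cap\cR,\cL)\ge\dd$. We put $\tilde\Pi=\one_\cR$ and $\tilde T(Y)=\tilde\Pi Y\tilde\Pi+I-\tilde\Pi$. The {\em bad set} $\cU$ is defined in section~\ref{sec:cut}. It is a union of squares of a fixed size, each present with probability $O(\eps^c)$.

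\begin{theorem}[Deformed cuts]\label{thm:cut}
Assume \textup{[P]}, \textup{[W]} and \textup{[G]}. There are $\dd,\eps_0>0$ such that for $\eps\le\eps_0$, almost surely (a.s.), some cut avoids $\cU$ at distance $\dd$. For every such cut, $\tilde T(U(H))$ is Fredholm and
\[
\Ind\tilde T(U(H))=\BDI(P+M,P).
\]
\end{theorem}
\noindent The law $\mu$ is arbitrary. Our bad set differs from those of \cite{Bal26}, and $\dd$ does not grow as $\eps\to0$.

\medskip\noindent\textbf{(iii) The mobility gap.} Fix $\zeta=1/400$.
\begin{definition}\label{def:reg}
An $L$-square $B$ is {\em $E$-regular} if, for all $z\in E+i[-1,1]$ and $u\in H^k_{\rm loc}$,
\begin{equation}\label{eq:reg}
\|\one_{\frac12B}u\|\le e^{\sqrt L}\|\one_{\frac34B}(\Hb-z)u\|+e^{-\sqrt L}\|\one_{\frac34B}u\| .
\end{equation}
The energy $E$ is {\em localized with length $L_1$} if, for all $L\ge L_1$, an $L$-square is $E$-regular with probability at least $1-e^{-L^\zeta}$.
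\end{definition}
\noindent Such an energy is a.s.\ not an eigenvalue, and the Fermi projection at $E$ is localized in the sense of Lemma~\ref{lem:fermi}. We call $\mu$ {\em H\"older} if $\mu(J)\le C|J|^\beta$ for some $\beta>0$ and all intervals $J$. This includes every law with a bounded density.

\begin{theorem}[Mobility gap]\label{thm:loc}
Assume \textup{[P]} and \textup{[W]}, and let $\mathcal I$ be a compact interval disjoint from $\spec(P+M)$. There are $L_1,\eps_0,C$ such that the following holds for $\eps\le\eps_0$.

\textup{(i)} Every $E\in\mathcal I$ outside a deterministic set $\mathcal E_\eps$ is localized with length $L_1$, and $|\mathcal E_\eps|=O(\eps^n)$ for every $n$.

\textup{(ii)} If $\mu$ is H\"older, then $\mathcal E_\eps=\emptyset$, the spectrum of $\Hb$ in $\mathcal I$ is a.s.\ pure point, and
\begin{equation}\label{eq:dyn}
\EE\sup_{|f|\le\one_{\mathcal I}}\|\one_xf(\Hb)\one_y\|\le Ce^{-|x-y|^{\zeta^2}},\qquad x,y\in\Z^2,
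\end{equation}
the supremum being over Borel functions.
\end{theorem}
\noindent Taking $f(\lambda)=e^{-it\lambda}\one_{\mathcal I}(\lambda)$ gives strong dynamical localization, with constants uniform in $\eps$. We do not obtain exponential decay. We also do not know whether $\mathcal E_\eps$ is empty for all laws, for instance for Bernoulli couplings.

\medskip\noindent\textbf{(iv) The straight cut and the transition.} Deep in the lower half-plane, $U(H)$ is close to $U(\Hb)$, which differs from $I$ on the localized states. We divide out this factor. For a Fermi energy $E\in(-g,g)$, let $\varphi_E=\varphi-\one_{(E,\infty)}$ and $\Xi=\one_{\{x_2<0\}}$. The function $\varphi_E$ has compact support in $(-g,g)$, and $e^{2\pi i\varphi_E(\Hb)}=U(\Hb)$. Define
\[
Y_E=U(H)\,\exp\bigl(-2\pi i\,\Xi\,\varphi_E(\Hb)\,\Xi\bigr).
\]
If $\Hb$ has no spectrum on $\supp\varphi_E$, then $Y_E=U(H)$.

\begin{theorem}[Straight cut]\label{thm:straight}
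Assume \textup{[P]}, \textup{[W]} and \textup{[G]}, and let $\mathcal I\subset(-g,g)$ be a compact interval. There is $\eps_0>0$ such that for $\eps\le\eps_0$ and $E\in\mathcal I\setminus\mathcal E_\eps$, a.s., $T(Y_E)$ is Fredholm and $\Ind T(Y_E)=\BDI(P+M,P)$.
\end{theorem}

\begin{corollary}[Transition]\label{cor:trans}
Assume in addition that $\mu$ is H\"older and $\BDI(P+M,P)\ne0$. Fix $E\in\mathcal I$ and $\eps\le\eps_0$. Let $L_1(t)\le\infty$ be the least length with which $E$ is localized for $P+tV$. Then $L_1$ is unbounded in every neighborhood of some $t_c\in[0,1]$. Any such $t_c$ satisfies $\dist(E,\spec(P+t_c^2M))\to0$ as $\eps\to0$.
\end{corollary}

\section{Applications}\label{sec:appl}

\paragraph{The BHZ model.} Let $P=D\cdot\sigma+(m+b|D|^2)\sigma_3+c|D|^2$ with $|c|<|b|$, where the $\sigma_a$ are the Pauli matrices and $\sigma_0=I$. Let the couplings be centered and $\int w=\gamma\sigma_a$ with $\gamma\ne0$. Put $s_a=1$ for $a\in\{0,3\}$ and $s_a=-1$ for $a\in\{1,2\}$. Since $\sigma_a\sigma_3\sigma_a=s_a\sigma_3$, \eqref{eq:Mcrit} gives
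\[
M=\frac{\mathsf v\gamma^2}{2\pi}\,\frac{c-s_ab\,\sigma_3}{b^2-c^2},\qquad\text{with effective mass}\quad\bar m=m-\frac{\mathsf v\gamma^2s_ab}{2\pi(b^2-c^2)} .
\]
Under [G], the degree computation of \cite[Cor.~3.8]{Bal26} gives the index $\frac12(\sgn\bar m-\sgn m)$ in Theorems~\ref{thm:cut} and~\ref{thm:straight}. The cases $a\ne0$ are not covered by \cite[Thm.~2.14]{Bal26}.

Now take $w$ scalar and $\mu$ uniform on $[-1,1]$, the continuum version of the model of \cite{GWATB,LCJS}. By \cite[Thm.~2.10(iii)]{Bal26}, the spectrum of $\Hb$ becomes dense in $(-g,g)$ as $\eps\to0$. Theorem~\ref{thm:loc}(ii) shows that this spectrum is dynamically localized on compact subintervals. If $m\bar m<0$, the disorder thus turns $P$ into an Anderson insulator in a different phase, and Corollary~\ref{cor:trans} applies.

\paragraph{Dirac operators without moment conditions.} Let $P=D\cdot\sigma+m\sigma_3$ and $w=v\sigma_0+\tau\nabla^\perp v\cdot\sigma$, with $\nabla^\perp=(-\partial_2,\partial_1)$, $\tau\in\R$ and centered couplings. Here $v\in C_c^\infty(\R^2;\R)$ is arbitrary, whereas \cite{Bal26} needs $\int v=0$ and $\int yv=0$. The part of $\hat w^*P_1^{-1}\hat w$ that is even in $p$ is $-2\tau|\hat v|^2\sigma_3$, so $M=2\tau\mathsf v\|v\|^2\sigma_3$. For $0<m<-2\tau\mathsf v\|v\|^2$, the index is $-1$.

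\section{Local estimates}\label{sec:local}

This section is deterministic. We work on the plane or on a square torus of integer side at least $16$, with constants independent of the side. Spectral parameters $z$ range over a fixed bounded set.

Fix a real $\chi\in C_c^\infty((-1,1)^2)$ whose translates $\chi_y$, $y\in\Z^2$, satisfy $\sum\chi_y^2=1$. Fix also $\tilde\chi\in C_c^\infty((-3,3)^2)$ equal to $1$ on $[-2,2]^2$. For $|s|\le k$, $\sum\|\chi_yu\|_s^2$ is equivalent to $\|u\|_s^2$, and $\sum\|\tilde\chi_yu\|_s^2\le C\|u\|_s^2$. The {\em local size} of a bounded Hermitian potential $\cV$ at $y$ is
\[
\Theta_y=1+\|\avg D^{-k/2}(\tilde\chi_y\cV)\|_{L^6(\R^2)} .
\]
Multiplying $\cV$ by a smooth envelope increases $\Theta_y$ by at most a constant factor.

\begin{lemma}\label{lem:local}
Let $\mathsf H=P+\cV$.

\textup{(i)} $|\ip v{\cV u}|\le C\sum_y\Theta_y\bigl(\|\chi_yu\|_{k/2}\|\chi_yv\|_{1/3}+\|\chi_yu\|_{1/3}\|\chi_yv\|_{k/2}\bigr)$.

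\textup{(ii)} For $u\in H^{k/2}_{\rm loc}$, $\ \|\chi_yu\|_{k/2}\le C\|\tilde\chi_y(\mathsf H-z)u\|_{-k/2}+C\Theta_y^3\|\one_{y+[-2,2]^2}u\|$.

\textup{(iii)} Let $\theta$ be smooth and bounded, with derivatives of orders $1$ to $2k$ bounded by $\kappa$, and let $\Sigma$ be the $6$-neighborhood of $\supp\nabla\theta$. Let $\mathsf H'=P+\cV'$, possibly on another torus, have resolvent $R'$ at $z$, with $\cV'=\cV$ on $\supp\theta$. Let $\Theta$ bound the local sizes of $\cV$ and $\cV'$ on $\Sigma$. Then, for $u\in H^k$ and $f=(\mathsf H-z)u$,
\begin{equation}\label{eq:geo}
\theta u=R'\theta f+R'[P,\theta]u,\qquad\|R'[P,\theta]u\|\le C\kappa\Theta^6(1+\|R'\|)\bigl(\|\one_\Sigma u\|+\|\one_\Sigma f\|\bigr).
\end{equation}
\end{lemma}
\begin{proof}
(i) The Kato--Ponce inequality \cite{GO} states that
\[
\|\avg D^s(uv)\|_{L^{6/5}}\le C\bigl(\|u\|_s\|v\|_{L^3}+\|u\|_{L^3}\|v\|_s\bigr),\qquad s>0 .
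\]
Since $H^{1/3}\subset L^3$, duality gives, on $\R^2$,
\begin{equation}\label{eq:KP}
|\ip v{\tilde\chi_y\cV u}|\le C\Theta_y\bigl(\|u\|_{k/2}\|v\|_{1/3}+\|u\|_{1/3}\|v\|_{k/2}\bigr).
\end{equation}
Apply this to $\chi_yu$ and $\chi_yv$, and sum over $y$.

(ii) First let $u$ be supported in $y+[-2,2]^2$, and test $(P+\tilde\chi_y\cV-z)u$ against $v=\sgn(P)u$. We have $\|v\|_s\le\|u\|_s$ and $\ip v{Pu}\ge c\|u\|_{k/2}^2-C\|u\|^2$. By \eqref{eq:KP}, $\|u\|_{k/2}\le C\|(\mathsf H-z)u\|_{-k/2}+C\Theta_y\|u\|_{1/3}$. Since $\|u\|_{1/3}\le\|u\|_{k/2}^{2/3}\|u\|^{1/3}$, Young's inequality replaces the last term by $C\Theta_y^3\|u\|$.

For general $u$, choose $\theta_0=\chi_y$ and $\theta_n\in C_c^\infty(y+(-2,2)^2)$ with $\theta_{n+1}=1$ near $\supp\theta_n$ and derivatives of order $i$ of size $O(2^{ni})$. Let $X_n=\|\theta_nu\|_{k/2}$, and let $X$ be the right side of (ii). The commutator $[P,\theta_n]$ has order $k-1$, so the previous step gives $X_n\le C^{n+1}(X+\|\theta_{n+1}u\|_{k/2-1})$. By interpolation, $X_n\le\tau X_{n+1}+C_\tau C_1^nX$ for every $\tau>0$, with $C_1$ independent of $\tau$. As $X_n$ grows at most geometrically, iteration with $\tau$ small gives $X_0\le CX$.

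(iii) The identity is $(\mathsf H'-z)\theta u=\theta f+[P,\theta]u$. For $v=R'^*h$,
\[
|\ip v{[P,\theta]u}|\le C\kappa\sum\|\chi_yv\|_{k/2}\|\chi_{y'}u\|_{k/2},
\]
where $y$ is within $1$ of $\supp\nabla\theta$ and $|y-y'|\le1$. Apply (ii) to both factors, and then Cauchy--Schwarz.
\end{proof}
\noindent If all local sizes are at most $\Theta$, summing (ii) gives
\begin{equation}\label{eq:gard}
\|u\|_{k/2}\le C\|(\mathsf H-z)u\|_{-k/2}+C\Theta^3\|u\|,\qquad\|R\|_{H^{-k/2}\to H^{k/2}}\le C\Theta^6(1+\|R\|),
\end{equation}
where $R=(\mathsf H-z)^{-1}$. The second bound follows by using the first twice, with a duality step in between.

\begin{lemma}[Chaining]\label{lem:chain}
Let $\Sigma'$ be the $n\ell$-neighborhood of a set $\Sigma$. Suppose that every grid $\ell$-square $b$ whose core meets $\Sigma'$ satisfies $\|\one_{\frac12b}u\|\le A\|\one_{\frac34b}f\|+\frac14\|\one_{\frac34b}u\|$. Then $\|\one_\Sigma u\|\le4A\|\one_{\Sigma'}f\|+2^{-n}\|\one_{\Sigma'}u\|$.
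\end{lemma}
\begin{proof}
Each point lies in at most four of the sets $\frac34b$. Summing squares over the cores that meet $\Sigma$ gives $\|\one_\Sigma u\|\le2A\|\one_{\Sigma_1}f\|+\frac12\|\one_{\Sigma_1}u\|$, with $\Sigma_1$ the $\ell$-neighborhood of $\Sigma$. Iterate.
\end{proof}

\section{Homogenization on a square}\label{sec:hom}

For an $L$-square $B$, let $\T_B$ be the torus obtained by identifying opposite sides. Let $V_B$ be the periodic alloy built from the couplings with $\eps j\in B$. It equals $V$ at distance at least $1$ from $\partial B$. We write $H_B=P+V_B$ on $\T_B$, with resolvent $R_B(z)$. In this section $L\ge16$ is fixed.

We use Talagrand's inequality \cite{Talagrand}: a convex $\lambda$-Lipschitz function $F$ of independent variables in $[-1,1]$ satisfies $\PP(|F-\EE F|>t)\le Ce^{-ct^2/\lambda^2}$. For $\lambda=C\lambda_\eps$, this bound is $C\eps^{ct^2}$.

\begin{lemma}\label{lem:size}
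We have $\EE\|V_B\|^6_{W^{-k/2,6}}\le C_L$, and the linear map $\omega\mapsto V_B$ has norm at most $C_L\lambda_\eps$ from $\ell^2$ to $W^{-k/2,6}(\T_B)$. There is a constant $\Theta_*$ such that the local sizes of $V$ satisfy
\begin{equation}\label{eq:tail}
\PP(\Theta_y>t)\le C\eps^{ct^2}\qquad(t\ge\Theta_*).
\end{equation}
\end{lemma}
\begin{proof}
For $\xi\in\frac{2\pi}L\Z^2$, the Fourier coefficients of $V_B$ are
\begin{equation}\label{eq:four}
a_\eps\eps^2L^{-2}\,\hat w(\eps\xi)\sum_j\omega_je^{-i\eps j\cdot\xi}.
\end{equation}
Let $m_\eps(\xi)=a_\eps^2\eps^2\avg\xi^{-k}|\hat w(\eps\xi)|^2\avg{\eps\xi}^4$. Since $|\hat w(p)|\le C_n|p|^\nu\avg p^{-n}$, we have
\begin{equation}\label{eq:meps}
\sum_\xi m_\eps(\xi)\le C_L,\qquad\sup_\xi\avg\xi^{4/3}m_\eps(\xi)\le C\lambda_\eps^2 .
\end{equation}
Indeed, in case (a), $m_\eps\le C\eps^{2-e}\avg\xi^{-e}\avg{\eps\xi}^{-4}$ with $e=k-2\nu\in\{0,1\}$, and the supremum is $O(\eps^{2/3})$. In case (b), $m_\eps\le C\lambda_\eps^2\avg\xi^{-2}\avg{\eps\xi}^{-4}$.

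Write $\avg D^{-k/2}V_B=\sum_j\omega_jZ_j$. Use Parseval's identity in $j$, and Cauchy--Schwarz with weights $\avg{\eps\xi}^{-4}$ within each class of $\xi$ modulo $\frac{2\pi}\eps\Z^2$. This gives $\sum_j|Z_j(x)|^2\le C_L\sum m_\eps\le C_L$ for every $x$. Since $\bar\omega\hat w(0)=0$, the mean of $\avg D^{-k/2}V_B$ is bounded by $a_\eps\sum_{p\in2\pi\Z^2\setminus0}|p/\eps|^{-k/2}|\hat w(p)|\le C$. Khintchine's inequality then gives the moment bound. Parseval also gives $\|V_B\|_{2/3-k/2}^2\le C_L|\omega|_{\ell^2}^2\sup\avg\xi^{4/3}m_\eps$, and $H^{2/3}\subset L^6$. This proves the second claim.

Finally, $\Theta_y\le1+C\|V_B\|_{W^{-k/2,6}}$ for the $16$-square $B$ centered at $y$. The right side is convex in $\omega$, so Talagrand's inequality gives \eqref{eq:tail}.
\end{proof}

\begin{proposition}\label{prop:hom}
Let $\delta>0$ and let $\mathcal F$ be a bounded subset of $C^\infty(\T_B;\R)$. There are $C,c>0$ such that, with probability at least $1-C\eps^c$, all local sizes of $V_B$ are at most $\Theta_*$ and
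\[
\|(P+rV_B-i)^{-1}-(P+r^2M-i)^{-1}\|\le\delta\qquad\text{for all }r\in\mathcal F .
\]
\end{proposition}
\begin{proof}
Write $V$ for $V_B$. By \eqref{eq:tail} we may work on the event that all local sizes are at most $\Theta_*$.

\emph{Step 1: the corrector.} Let $\pi$ be the projection on frequencies $|\xi|\le\Lambda$, where $\Lambda\ge1$. Let $\pi'=I-\pi$ and $G=P_k(D)^{-1}\pi'$. For $\|f\|\le1$, let $\phi=(P+r^2M-i)^{-1}f$, so that $\|\phi\|_k\le C$. Set $u=\phi-GrV\phi$. Then
\begin{align*}
(P+rV-i)u-f={}&-(P-P_k-i)GrV\phi-\pi'rVGrV\phi-\pi'r^2M\phi\\
&+\pi rV\phi-\pi r(VGV+M)r\phi .
\end{align*}
By Lemma~\ref{lem:local}(i), $\|GrV\phi\|_{k/2}\le C$ and $\|\pi'rV\pi'\|_{H^{k/2}\to H^{-k/2}}\le C\Lambda^{-1/6}$, with $C$ independent of $\Lambda$. Hence $\|u-\phi\|\le C\Lambda^{-1/2}$, and the first line is $O(\Lambda^{-1/6})$ in $H^{-k/2}$. By \eqref{eq:gard}, $(P+rV-i)^{-1}$ is bounded from $H^{-k/2}$ to $L^2$. Fix $\Lambda$ so large that these terms contribute at most $\delta/2$.

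It remains to make the second line small. This requires the forms $\ip\psi{V\phi}$ and $\ip\psi{(VGV+M)\phi}$ to be small for $\psi,\phi$ in a fixed bounded subset of $H^k$. The forms are uniformly bounded on $H^{k/2}$, where that subset is precompact. By approximation and polarization, it suffices to prove, for one trigonometric polynomial $\phi$ and one $\delta'>0$, that
\begin{equation}\label{eq:two}
|\ip\phi{V\phi}|+|\ip{V\phi}{GV\phi}+\ip\phi{M\phi}|\le\delta'\quad\text{with probability at least }1-C\eps^c .
\end{equation}

\emph{Step 2: concentration.} The function $\ip\phi{V\phi}$ is linear and $C\lambda_\eps$-Lipschitz in $\omega$. It has mean zero for $\eps$ small, since $\EE V$ has no frequency below $2\pi/\eps$. Split $G=G_+-G_-$ into its positive and negative parts. Then $\ip{V\phi}{GV\phi}=F_+^2-F_-^2$ with $F_\pm=\|G_\pm^{1/2}V\phi\|\le C\|V\|_{-k/2}$. By Lemma~\ref{lem:size}, the $F_\pm$ are convex and $C\lambda_\eps$-Lipschitz, with bounded means. Talagrand's inequality shows that their variances are $O(\lambda_\eps^2)$, and that $|F_\pm^2-\EE F_\pm^2|\le\delta'/8$ with probability at least $1-C\eps^c$.

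\emph{Step 3: the mean.} Write $\phi=\sum_\eta\phi_\eta e^{i\eta\cdot x}$. For $\eps$ small, no two frequencies of $\phi$ are congruent modulo $\frac{2\pi}\eps\Z^2$. Then \eqref{eq:four} gives $\EE\ip{V\phi}{GV\phi}=L^2\sum_\eta\phi_\eta^*B_\eps(\eta)\phi_\eta$, with
\[
B_\eps(\eta)=\frac{\mathsf v\,a_\eps^2\eps^2}{L^2}\sum_\xi\hat w(\eps\xi)^*G(\xi+\eta)\hat w(\eps\xi)+\bar\omega^2a_\eps^2\sum_{p\in2\pi\Z^2\setminus0}\hat w(p)^*G\bigl(\tfrac p\eps+\eta\bigr)\hat w(p).
\]
We have $G(\xi+\eta)=P_k(\xi)^{-1}\one_{\xi\ne0}+O(\avg\xi^{-k-1})$, and $\sum\avg\xi^{-1}m_\eps(\xi)\to0$ by \eqref{eq:meps}. Up to $o(1)$, the first term is therefore $\mathsf v\,a_\eps^2\eps^k$ times the Riemann sum
\[
(\eps/L)^2\sum_{p\in(2\pi\eps/L)\Z^2\setminus0}\hat w(p)^*P_k(p)^{-1}\hat w(p).
\]
In case (a), the summand is $O(|p|^{-1})$ near $0$, and the Riemann sum converges to $(2\pi)^{-2}$ times the integral. In case (b), the summand is $w_\nu^*P_k^{-1}w_\nu+O(|p|^{-1})$, with leading term homogeneous of degree $-2$. The Riemann sum is then $(2\pi)^{-2}\log(1/\eps)\int_{S^1}w_\nu^*P_k^{-1}w_\nu+O(1)$. The second term of $B_\eps$ converges to $\bar\omega^2$ times the lattice sum of \eqref{eq:Msub} in case (a), and is $O(\lambda_\eps^2)$ in case (b). Hence $B_\eps(\eta)\to-M$, which proves \eqref{eq:two}.
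\end{proof}

\section{Deformed cuts}\label{sec:cut}

Let $L_*\ge256$ be a power of two. For each grid $L_*$-square $B$, let $\rho_B$ be $\rho$ times a fixed cutoff equal to $1$ on $\frac78B$ and supported inside $B$. Apply Proposition~\ref{prop:hom} with $\delta=1/L_*$, and with $\mathcal F$ consisting of the translates to $\T_B$ of all these envelopes and of the constants in $[0,1]$. Call $B$ {\em good} if its conclusion holds, and {\em bad} otherwise. This depends only on the couplings in $B$. Let $\cU$ be the union of the bad squares.

We use the Helffer--Sj\"ostrand formula $f(H)=\frac1\pi\int\bar\partial\tilde f(z)(H-z)^{-1}d^2z$ for $f\in C_c^\infty(\R)$. Here $\tilde f$ has compact support in $\{|\Im z|\le1\}$, and $\bar\partial\tilde f=O(|\Im z|^n)$ for all $n$.

\begin{lemma}\label{lem:patch}
For $f\in C_c^\infty(\R)$ and every configuration, $\|(f(H)-f(H^0))\one_{\R^2\setminus\cU}\|\le C_f/L_*$, with $C_f$ independent of $L_*$. The same holds for $\Hb$ and $P+M$.
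\end{lemma}
\begin{proof}
Choose $\theta_B$ supported in $\frac58B$, with $\sum\theta_B^2=1$ and derivatives $O(1/L_*)$. Let $R'_B$ and $R^0_B$ be the resolvents of $P+\rho_BV_B$ and $P+\rho_B^2M$ on $\T_B$. Apply \eqref{eq:geo} to $u=(H-z)^{-1}h$ for each good $B$, multiply by $\theta_B$, and sum. The squares have bounded overlap, so
\[
\Bigl\|\sum_{B\text{ good}}\theta_B^2(H-z)^{-1}-\sum_{B\text{ good}}\theta_BR'_B(z)\theta_B\Bigr\|\le\frac C{L_*|\Im z|^2}.
\]
The same holds for $H^0$ and $R^0_B$. Moreover
\[
R'_B(z)-R^0_B(z)=\bigl(I+(z-i)R'_B(z)\bigr)\bigl(R'_B(i)-R^0_B(i)\bigr)\bigl(I+(z-i)R^0_B(z)\bigr)
\]
has norm at most $C/(L_*|\Im z|^2)$. Outside $\cU$, the sum of the $\theta_B^2$ over good squares equals $1$. Integrate against $\bar\partial\tilde f$ and take adjoints. For the bulk operators, replace $\rho_B$ by $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
\emph{Step 1: the index.} Let $U=U(H)$, $U_0=U(H^0)$ and $Y=U_0^*U$. Let the cut avoid $\cU$ at distance $\dd\ge16$, and let $\theta$ be $\one_\cR$ mollified at scale $\dd/4$. The supports of $\theta-\tilde\Pi$ and $\nabla\theta$ lie within $\dd/4$ of both $\cL$ and $\cR$. Their $6$-neighborhoods therefore miss $\cU$, and local sizes are bounded there. By \eqref{eq:geo} with $\mathsf H'=\mathsf H$ and the Helffer--Sj\"ostrand formula, $\|[U,\theta]\|+\|[U_0,\theta]\|\le C/\dd$.

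Since $Y-I=U_0^*(U-U_0)=-(U-U_0)^*U$, Lemma~\ref{lem:patch} bounds both $(Y-I)(\tilde\Pi-\theta)$ and $(\tilde\Pi-\theta)(Y-I)$ by $C/L_*$. Fix $L_*$ and $\dd$ so large that $\|[Y,\tilde\Pi]\|<1$. Then $\tilde T(Y)^*\tilde T(Y)$ and $\tilde T(Y)\tilde T(Y)^*$ are at distance less than $1$ from $I$, so $\tilde T(Y)$ is invertible.

The operators $(\tilde\Pi-\Pi)S(H^0)$ and $S(H^0)(\tilde\Pi-\Pi)$ are compact. Indeed, $\tilde\Pi-\Pi$ has bounded support in each horizontal strip, while $S(H^0)$ is locally compact and small outside wide strips. Hence $[U_0,\tilde\Pi]$ is compact, and $\tilde T(U)=\tilde T(U_0)\tilde T(Y)=T(U_0)\tilde T(Y)$ modulo compact operators. The index is then given by \eqref{eq:BEC}.

\emph{Step 2: existence of cuts.} Consider the connected components of the open $\dd$-neighborhood of $\cU$. A component of large diameter $r$ contains a chain of at least $cr$ distinct bad squares, with consecutive squares at bounded distance. A fixed fraction of them are pairwise disjoint, hence independent. Each is bad with probability $O(\eps^c)$. Counting chains shows that, for $\eps$ small, a given unit square meets a component of diameter at least $r$ with probability at most $Ce^{-r}$.

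By Borel--Cantelli, a.s.\ all components are bounded, and those meeting the line $\{x_1=0\}$ near height $n$ have diameter at most $|n|/2$ for $|n|$ large. Let $\cR$ be $\{x_1\ge0\}$ minus all components meeting this line. This defines a cut. Each component lies on one side of it, so it avoids $\cU$ at distance $\dd$.
\end{proof}

\section{The mobility gap}\label{sec:loc}

This section proves Theorem~\ref{thm:loc}. Let $\mathcal I$ be as in that theorem and put $L_\eps=(2\log(1/\eps))^{200}$. We prove that an $L$-square is $E$-regular with probability at least $1-e^{-L^\zeta}$, by induction on $L$.

\paragraph{Initial scales.} Let $L_*$ be large in terms of $\dist(\mathcal I,\spec(P+M))$. For a good $L_*$-square $b$, the spectrum of $H_b$ stays at a fixed distance from $\mathcal I$. This is because its resolvent at $i$ is within $1/L_*$ of that of $P+M$ on $\T_b$. By \eqref{eq:geo}, $b$ satisfies the hypothesis of Lemma~\ref{lem:chain} with $A=C$ and $f=(\Hb-z)u$, for all $z\in\mathcal I+i[-1,1]$.

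Apply that lemma with $\Sigma=\frac12B$ and $n=L/(8L_*)$. It shows that an $L$-square $B$ is $E$-regular if $L\ge L_1$, a constant, and all grid $L_*$-squares meeting $B$ are good. This fails with probability at most $CL^2\eps^c$. For $L\le L_\eps$ and $\eps$ small, this is at most $e^{-L^\zeta}$.

\paragraph{The induction step.} Let $L>L_\eps$ and let $B$ be an $L$-square, centered at $0$ without loss of generality. Let $\ell$ be the power of two with $\ell^{200}\le L<(2\ell)^{200}$. Then $\ell\ge\log(1/\eps)$ is large, and $L^\zeta\le\sqrt{2\ell}$. Assume the estimate at scale $\ell$ for the energy $E$.

Consider the grid $\ell$-squares $b$ of the torus $\T_B$. There are fewer than $L^2$ of them, and the potential in each has the same law as in the plane. Call $b$ {\em fit} if it is $E$-regular and $\Theta_y\le\ell$ for $y\in\frac12b$. By \eqref{eq:tail}, $b$ is unfit with probability at most $2e^{-\ell^\zeta}$. Call $b$ {\em safe} if, for every union $\Omega'$ of some of its four quadrants,
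\[
\PP\bigl(b\text{ is unfit}\ \big|\ \omega_j,\ \eps j\notin\Omega'\bigr)\le L^{-2}.
\]
Taking $\Omega'=\emptyset$ shows that safe squares are fit. Safety depends only on the couplings in $b$. By Markov's inequality it fails with probability at most $32L^2e^{-\ell^\zeta}$. The probability that there are $\ell$ disjoint unsafe squares is thus at most $(32L^4e^{-\ell^\zeta})^\ell\le e^{-\ell}$. Each square overlaps at most nine squares, including itself. So the event
\[
\mathcal A=\{\text{there are at most }9\ell\text{ unsafe squares}\}
\]
has probability at least $1-e^{-\ell}$.

\begin{lemma}\label{lem:step}
If $\mathcal A$ holds and $\|R_B(E)\|\le e^{\sqrt L/2}$, then $B$ is $E$-regular.
\end{lemma}
\begin{proof}
Some concentric square annulus in $\frac34B\setminus\frac12B$, of width at least $L/(100\ell)$, meets no unsafe square. Let $\theta$ pass from $1$ to $0$ within distance $1$ of its middle line, and let $\Sigma$ be as in Lemma~\ref{lem:local}(iii). Let $z\in E+i[-1,1]$, so that $\|R_B(z)\|\le\|R_B(E)\|$, and let $f=(\Hb-z)u$. By \eqref{eq:geo},
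\[
\|\one_{\frac12B}u\|\le C\ell^6e^{\sqrt L/2}\bigl(\|\one_{\frac34B}f\|+\|\one_\Sigma u\|\bigr).
\]
Lemma~\ref{lem:chain} with $n=\lfloor L/(300\ell^2)\rfloor$ gives $\|\one_\Sigma u\|\le4e^{\sqrt\ell}\|\one_{\frac34B}f\|+2^{-n}\|\one_{\frac34B}u\|$. Since $n\ge cL^{0.99}$, \eqref{eq:reg} follows.
\end{proof}

The induction step is therefore complete once we know that
\begin{equation}\label{eq:wegner}
\PP\bigl(\|R_B(E)\|>e^{\sqrt L/2}\bigr)\le\tfrac12e^{-L^\zeta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:loc}(i)]
Let $\mathcal E_\eps$ be the set of $E\in\mathcal I$ for which \eqref{eq:wegner} fails for some $L>L_\eps$. On the spectral subspace of $H_B$ for a bounded interval, $\|u\|_k\le C\eps^{-k/2}\|u\|$. By min-max, this subspace has dimension at most $CL^2/\eps$. The integral of the left side of \eqref{eq:wegner} over $E\in\mathcal I$ is thus at most $C\eps^{-1}L^2e^{-\sqrt L/2}$. By Markov's inequality,
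\[
|\mathcal E_\eps|\le C\eps^{-1}\sum_{L>L_\eps}L^2e^{L^\zeta-\sqrt L/2}=O(\eps^n)\quad\text{for every }n.
\]
Outside $\mathcal E_\eps$, the induction runs through all scales.
\end{proof}

\paragraph{The Wegner estimate for H\"older laws.} We use the following lemma, proved in appendix~\ref{app:cartan}.

\begin{lemma}[Cartan estimate]\label{lem:cartan}
Let $\mu$ be H\"older. There is $q_0$, depending only on $\mu$, such that the following holds for all integers $q\ge q_0$ and $n\le e^q$. Let $F$ be holomorphic with $|F|\le e^q$ on an open set $\mathcal D\subset\C^n$, and let $F(\omega^*)=1$ for some $\omega^*\in[-1,1]^n$. Let $\mathcal G\subset[-1,1]^n$ be a Borel set. Suppose that, for each $\omega\in\mathcal G$, the set $\mathcal D$ contains the disc $\{\omega+t(\omega^*-\omega):|t|\le4\}$ and the closed polydisc of radius $2e^{-q}$ about $\omega$. Then
\[
\mu^{\otimes n}\{\omega\in\mathcal G:|F(\omega)|<e^{-q^5}\}\le e^{-q^2}.
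\]
\end{lemma}

\begin{proposition}\label{prop:wegner}
If $\mu$ is H\"older, the induction hypothesis at scale $\ell$ implies \eqref{eq:wegner}.
\end{proposition}
\begin{proof}
\emph{Step 1: a reference configuration.} On $\mathcal A$, let $\Omega$ be the union of the unsafe squares. Condition on the couplings outside $\Omega$ and resample those inside. Each safe square is then unfit with probability at most $L^{-2}$, by definition. The same bound holds for the other squares, since they lie in $\Omega$. Hence the couplings in $\Omega$ can be changed so that all squares are fit.

There are at most $e^{\ell^2}$ possible sets $\Omega$. Fix one, and fix couplings outside $\Omega$ for which such a choice $\omega^*$ inside $\Omega$ exists. From now on $\omega\in\C^n$ denotes the couplings in $\Omega$, where $n\le C\ell^3\eps^{-2}$. Let $\mathcal G$ be the set of $\omega\in[-1,1]^n$ for which all local sizes on $\T_B$ are at most $\ell$. We claim that
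\begin{equation}\label{eq:claim}
\mu^{\otimes n}\{\omega\in\mathcal G:\|R_B(E)\|>e^{\sqrt L/2}\}\le e^{-\ell^{38}}.
\end{equation}
By Fubini's theorem and \eqref{eq:tail}, the left side of \eqref{eq:wegner} is then at most $e^{-\ell}+CL^2\eps^{c\ell^2}+e^{\ell^2-\ell^{38}}$, which suffices.

Let $R_*$ be $R_B(E)$ for the configuration $\omega^*$. Lemma~\ref{lem:chain} on the whole torus gives $\|R_*\|\le4e^{\sqrt\ell}$. By \eqref{eq:gard}, $\|R_*\|_{H^{-k/2}\to H^{k/2}}\le e^\ell$. On $H^{-k/2}(\T_B)$, define
\[
K(\omega)=\bigl(V_B(\omega)-V_B(\omega^*)\bigr)R_*,\qquad\text{so that}\qquad H_B(\omega)-E=(I+K(\omega))(H_B(\omega^*)-E).
\]
The map $K$ is affine. Since $a_\eps\le e^{C\ell}$, we have $\|K(\omega)-K(\omega')\|\le e^{C\ell}|\omega-\omega'|_\infty$.

\emph{Step 2: reduction to low rank.} For $0\le i\le\ell$, let $\Gamma_i$ be the set of lattice points within distance $2i+2$ of $\Omega$. Then $|\Gamma_\ell|\le C\ell^3$. View each $\chi_yu$ as a function on a torus of side $4$. Let $\mathcal N\subset H^{k/2}(\T_B)$ consist of those $u$ for which, for all $y\in\Gamma_\ell$, the function $\chi_yu$ has no Fourier mode with $|\xi|\le\ell^7$. This subspace has codimension at most $C\ell^{17}$. For $u\in\mathcal N$ and $y\in\Gamma_\ell$,
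\begin{equation}\label{eq:high}
\|\chi_yu\|\le C\ell^{-7/2}\|\chi_yu\|_{k/2},\qquad\|\chi_yu\|_{1/3}\le C\ell^{-7/6}\|\chi_yu\|_{k/2}.
\end{equation}
Suppose that $u=R_*f\in\mathcal N$, and put $X_i^2=\sum_{y\in\Gamma_i}\|\chi_yu\|_{k/2}^2$. Lemma~\ref{lem:local}(ii) for the configuration $\omega^*$ and \eqref{eq:high} give
\[
X_i\le C\|f\|_{-k/2}+C\ell^{-1/2}X_{i+1},\qquad 0\le i<\ell.
\]
Since $X_\ell\le Ce^\ell\|f\|_{-k/2}$, iteration gives $X_0\le C\|f\|_{-k/2}$. For $\omega\in\mathcal G$, the potential $V_B(\omega)-V_B(\omega^*)$ has local sizes at most $2\ell$ and is supported within distance $1$ of $\Omega$. Only the terms $y\in\Gamma_0$ occur in Lemma~\ref{lem:local}(i), and \eqref{eq:high} yields
\[
|\ip v{K(\omega)f}|\le C\ell^{-1/6}\|f\|_{-k/2}\|v\|_{k/2}\qquad(R_*f\in\mathcal N,\ v\in\mathcal N).
\]
Let $Q_1$ and $Q_2$ be the orthogonal projections of $H^{-k/2}$ onto $R_*^{-1}\mathcal N$ and $\avg D^k\mathcal N$. Put $K_2=Q_2KQ_1$ and $K_1=K-K_2$. Both are affine in $\omega$ and vanish at $\omega^*$. The rank of $K_1$ is at most $C\ell^{17}$ for all $\omega\in\C^n$, and $\|K_2\|\le\frac1{20}$ on $\mathcal G$.

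\emph{Step 3: the determinant.} On $\mathcal D=\{\omega\in\C^n:|\omega|_\infty<10,\ \|K_2(\omega)\|<\frac12\}$, define
\[
F=\det(I+X),\qquad X=(I+K_2)^{-1}K_1 .
\]
This function is holomorphic and $F(\omega^*)=1$. The operator $X$ has norm at most $e^{C\ell}$ and acts within a reducing subspace of dimension at most $C\ell^{17}$. With $q=\ell^{19}$, it follows that $|F|\le e^q$ and, by Cramer's rule, $\|(I+X)^{-1}\|\le e^q/|F|$.

Let $\omega\in\mathcal G$. On the disc of Lemma~\ref{lem:cartan}, $K_2$ equals $(1-t)K_2(\omega)$, of norm at most $\frac14$. On the polydisc, $K_2$ varies by at most $2e^{C\ell-q}$. Both sets therefore lie in $\mathcal D$, and the lemma applies. If $|F(\omega)|\ge e^{-q^5}$, the factorization $I+K=(I+K_2)(I+X)$ gives
\[
\|R_B(E)\|\le2e^{\ell+q+q^5}\le e^{2\ell^{95}}\le e^{\sqrt L/2},
\]
because $\sqrt L\ge\ell^{100}$. This proves \eqref{eq:claim}.
\end{proof}

\paragraph{Dynamical localization.}
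\begin{proof}[Proof of Theorem~\ref{thm:loc}(ii)]
Proposition~\ref{prop:wegner} shows that $\mathcal E_\eps=\emptyset$. We apply it on a slightly larger interval $\mathcal I'$, and may assume that $\mathcal I$ has positive length. Let $|x-y|$ be large, and let $B,B'$ be disjoint $L$-squares centered at $x,y$, with $L\ge|x-y|/4$. Put $\tau=e^{-L^\zeta/2}$ and $\delta=\tau^{1/4}$.

\emph{Step 1: an event of high probability.} Consider the following properties.

(a) All local sizes on $\T_B$ and $\T_{B'}$ are at most $L$.

(b) For each of $B,B'$, the set of $E\in\mathcal I$ for which it is not $E$-regular has measure less than $\tau$.

(c) $\spec H_B\cap\mathcal I'$ is at distance more than $2\delta$ from $\spec H_{B'}$.

\noindent By \eqref{eq:tail}, Fubini's theorem and Markov's inequality, (a) and (b) fail with probability at most $C\tau$. Under (a), \eqref{eq:gard} and min-max show that $H_B$ has at most $CL^{14}$ eigenvalues in $\mathcal I'$. These are independent of $H_{B'}$. Let $\ell$ be the largest power of two with $8\delta e^{\sqrt\ell}<1$, so that $\ell$ is comparable to $L^{2\zeta}$. If all grid $\ell$-squares of $\T_{B'}$ are $E$-regular, then $\|R_{B'}(E)\|\le4e^{\sqrt\ell}<(2\delta)^{-1}$ by Lemma~\ref{lem:chain}. Take for $E$ each eigenvalue of $H_B$ in $\mathcal I'$. We find that (a)--(c) hold with probability at least $1-C\tau-CL^{16}e^{-cL^{2\zeta^2}}$. Assume that they hold.

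\emph{Step 2: one energy.} Let $E\in\mathcal I$ satisfy $\dist(E,\spec H_B)\ge\delta$. By (b), $B$ is $E'$-regular for some $E'$ with $|E-E'|\le\tau$. Let $u\in H^k(\R^2)$ and $f=(\Hb-E)u$. Take $\theta=1$ near $\frac34B$, supported in $\frac78B$, and put
\[
u_1=R_B(E)[P,\theta]u,\qquad u_2=R_B(E')[P,\theta]u .
\]
By \eqref{eq:geo}, $\theta u=R_B(E)\theta f+u_1$ and $\|u_1\|\le CL^6\delta^{-1}(\|u\|+\|f\|)$. The resolvent identity gives $\|u_2-u_1\|\le2\tau\delta^{-1}\|u_1\|$. Since $(\Hb-E')u_2=0$ in $\frac34B$, we have $\|\one_xu_2\|\le e^{-\sqrt L}\|u_2\|$. Hence
\[
\|\one_xu\|\le CL^6\bigl(\delta^{-1}\|f\|+\tau\delta^{-2}\|u\|\bigr).
\]
If $J\ni E$ is an interval of length at most $\tau^{3/4}$, it follows that $\|\one_x\one_J(\Hb)\|\le CL^6\tau^{1/2}$. The same argument applies to $B'$ and $y$.

\emph{Step 3: summation.} Partition $\mathcal I$ into at most $C\tau^{-3/4}$ such intervals $J$. By (c), each satisfies the bound of Step~2 at $x$ or at $y$. Let $\mathcal I_x$ be the union of those of the first kind, and $\mathcal I_y=\mathcal I\setminus\mathcal I_x$. By orthogonality,
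\[
\|\one_x\one_{\mathcal I_x}(\Hb)\|^2\le\sum_{J\subset\mathcal I_x}\|\one_x\one_J(\Hb)\|^2\le CL^{12}\tau^{1/4},
\]
and likewise for $y$. Thus $\|\one_xf(\Hb)\one_y\|\le CL^6\tau^{1/8}$ for all $|f|\le\one_{\mathcal I}$. When (a)--(c) fail, we bound this norm by $1$. This proves \eqref{eq:dyn}. Since $\one_x(\Hb-i)^{-1}$ is compact, the RAGE theorem then excludes continuous spectrum in $\mathcal I$.
\end{proof}

\section{The straight cut}\label{sec:straight}

This section proves Theorem~\ref{thm:straight} and Corollary~\ref{cor:trans}. A random operator $X$ with deterministically bounded norm is called {\em local} if $\EE\|\one_xX\one_y\|\le C_n\avg{x-y}^{-n}$ for all $n$. It is {\em confined} if, in addition, $\EE\|\one_xX\|\le C_n\avg{x_2}^{-n}$ for all $n$. For families, the constants are required to be uniform.

Local operators form a $*$-algebra in which the confined ones form a two-sided $*$-ideal. To see this, insert the indicator of a ball about $x$, of radius $|x-y|/2$ or $|x_2|/2$, between the two factors of a product. If $X$ is local, then $[X,\Xi]$ is confined. Moreover $e^{isX}$ is local, uniformly for $|s|\le2\pi$. Indeed, inserting $m$ concentric balls gives
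\[
\EE\|\one_xX^m\one_y\|\le C_nC^mm^{n+1}\avg{x-y}^{2-n},
\]
which is summable against $(2\pi)^m/m!$.

\begin{lemma}\label{lem:fermi}
\textup{(i)} For $f\in C_c^\infty(\R)$, the operators $f(H)$, $f(\Hb)$ and $f(H^0)$ are local. The operators $U(H)-\Xi U(\Hb)-(I-\Xi)$ and $U(H^0)-I$ are confined.

\textup{(ii)} If $E\in\mathcal I$ is localized with length $L_1$, then a.s.\ it is not an eigenvalue of $\Hb$, and $\varphi_E(\Hb)$ is local.

The constants are uniform in $\eps$ and $E$, for given $L_1$, and under $V\mapsto tV$ with $t\in[0,1]$.
\end{lemma}
\begin{proof}
(i) Let $\mathsf H$ be one of the three operators. By \eqref{eq:tail}, with probability at least $1-Cr^2e^{-cr^{1/6}}$, its local sizes within distance $r$ of $x$ are at most $Cr^{1/12}$. Suppose this holds, and that $(\mathsf H-z)u=0$ within distance $r$ of $x$. Apply \eqref{eq:geo} with $\mathsf H'=\mathsf H$ to $n$ nested cutoffs, with $\kappa=C_n/r$. This gives
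\[
\|\one_xu\|\le C_n\bigl(r^{1/2}|\Im z|\bigr)^{-n}\|u\| .
\]
Take $u=(\mathsf H-z)^{-1}\one_yh$ with $|x-y|>r+1$. The Helffer--Sj\"ostrand formula then gives locality. Next take $u=((\mathsf H-z)^{-1}-(\mathsf H''-z)^{-1})h$, where $\mathsf H''$ agrees with $\mathsf H$ within distance $r$ of $x$. This gives $\EE\|\one_x(f(\mathsf H)-f(\mathsf H''))\|\le C_nr^{-n}$. Confinement follows by comparing with the bulk operators on each side, since $U(P)=U(P+M)=I$.

(ii) Almost surely, all large squares centered at $0$ are $E$-regular, and \eqref{eq:reg} then excludes eigenfunctions. For $0<\eta\le1$, let $h_\eta(\lambda)=\pi^{-1}\arctan(\eta/(\lambda-E))$, with $h_\eta(E)=-\frac12$. Then
\[
(h_1-h_\eta)(\Hb)=\frac1{2\pi}\int_\eta^1\bigl((\Hb-E-is)^{-1}+(\Hb-E+is)^{-1}\bigr)ds,\qquad|(\lambda-E)h_\eta(\lambda)|\le\eta .
\]
Let $B$ be an $L$-square centered at $x$, with $|x-y|/2<L\le|x-y|$, and let $\eta=e^{-2\sqrt L}$. If $B$ is $E$-regular, \eqref{eq:reg} gives $\|\one_x(\Hb-E\mp is)^{-1}\one_y\|\le e^{-\sqrt L}/s$ and $\|\one_xh_\eta(\Hb)\|\le2e^{-\sqrt L}$. Hence $h_1(\Hb)$ is local. Now $\varphi_E+h_1=\varphi-\frac12-\pi^{-1}\arctan(\cdot-E)$ is smooth. Fix $\psi\in C_c^\infty(-g,g)$ equal to $1$ on an interval containing $\mathcal I$ and $\supp\varphi'$. Then $\varphi_E=\psi(\varphi_E+h_1)-\psi h_1$, and (i) concludes the proof.
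\end{proof}

Call a random unitary $Y$ {\em admissible} if $Y-I$ is confined, each $\one_x(Y-I)$ is compact, and $Y$ is covariant under horizontal shifts of the couplings.

\begin{lemma}\label{lem:cont}
If $Y$ is admissible, then $T(Y)$ is a.s.\ Fredholm, with an a.s.\ constant index. Let $Y_n,Y$ be uniformly admissible, with $\|(Y_n-Y)\one_y\|\to0$ in probability for every $y$. Then the indices of $T(Y_n)$ and $T(Y)$ agree for $n$ large.
\end{lemma}
\begin{proof}
We have $\EE\|\one_x(Y-I)\one_y\|\le C\avg{x-y}^{-6}\avg{x_2}^{-2}$. This is summable over pairs $x,y$ on opposite sides of the cut. So $[Y,\Pi]$ is a.s.\ a norm-convergent sum of compact operators, and $T(Y)$ is Fredholm. Similarly, $Y-I$ times the indicator of a vertical strip is compact. The index is thus invariant under horizontal shifts, and it is a.s.\ constant by ergodicity.

The operators $Y^*Y_n-I=Y^*(Y_n-Y)$ are uniformly confined. By dominated convergence in the same sum, $\EE\|[Y^*Y_n,\Pi]\|\to0$. For $n$ large, $T(Y^*Y_n)$ is therefore invertible with positive probability. Since $T(Y_n)-T(Y)T(Y^*Y_n)$ is compact, the two constants coincide.
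\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straight}]
\emph{Step 1: admissibility.} Let $E$ be localized with length $L_1$, and put $A=\varphi_E(\Hb)$. Consider
\[
Z_s=e^{-2\pi is\,\Xi A\Xi},\qquad Z_s'=\Xi e^{-2\pi isA}+I-\Xi .
\]
Both are local by Lemma~\ref{lem:fermi}(ii), and
\[
\partial_sZ_s'+2\pi i\,\Xi A\Xi\,Z_s'=-2\pi i\,\Xi A(I-\Xi)e^{-2\pi isA}
\]
is confined. By Duhamel's formula, $Z_1-Z_1'$ is confined. Modulo confined operators, $\Xi$ commutes with local operators, and Lemma~\ref{lem:fermi}(i) gives
\[
Y_E=U(H)Z_1\equiv\bigl(\Xi U(\Hb)+I-\Xi\bigr)\bigl(\Xi U(\Hb)^*+I-\Xi\bigr)\equiv I .
\]
The operators $\one_xS(H)$ and $\one_xA$ are compact, hence so is $\one_x(Y_E-I)$. Thus $Y_E$ is admissible, with constants depending on $E$ and $\eps$ only through $L_1$. The operator $U(H^0)$ is admissible as well.

\emph{Step 2: the index.} Let $\eps_n\to0$ and $E_n\in\mathcal I\setminus\mathcal E_{\eps_n}$. With $\psi$ as in Lemma~\ref{lem:fermi}, we have $\|(Z_1-I)\one_y\|\le2\pi\|A\one_y\|\le C\|\psi(\Hb)\one_y\|$, and $\psi(P+M)=0$. Lemma~\ref{lem:patch} therefore gives
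\[
\|(Y_{E_n}-U(H^0))\one_y\|\le C/L_*
\]
whenever the unit square at $y$ misses $\cU$. For each fixed $L_*$, this has probability tending to $1$. As $L_*$ is arbitrary, the left side tends to $0$ in probability. By Lemma~\ref{lem:cont} and \eqref{eq:BEC}, $\Ind T(Y_{E_n})=\BDI(P+M,P)$ a.s.\ for $n$ large. The sequences were arbitrary, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
Suppose that $L_1(t)$ is bounded on $[0,1]$. Let $Y_E(t)$ and $A(t)$ be built with $tV$ in place of $V$. By Step~1 above, the $Y_E(t)$ are uniformly admissible.

Let $t_n\to t$. The operators converge in the norm-resolvent sense, and $E$ is a.s.\ not an eigenvalue of $P+tV$. Hence $A(t_n)\to A(t)$ strongly \cite[Thm.~VIII.24]{RS}. Now $A(t_n)\one_y=A(t_n)\psi(P+t_nV)\one_y$, and $\psi(P+t_nV)\one_y$ converges in norm to a compact operator. So $A(t_n)\one_y$ converges in norm to a compact operator. Expanding the exponential shows that $\|(Y_E(t_n)-Y_E(t))\one_y\|\to0$ a.s. By Lemma~\ref{lem:cont}, the index is constant in $t$. It is $0$ at $t=0$, where $Y_E=I$, and non-zero at $t=1$. This contradiction and the compactness of $[0,1]$ give $t_c$.

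Finally, the constants $t\in[0,1]$ belong to the family $\mathcal F$ defining good squares. The proof that $E$ is localized is therefore uniform over all $t$ with $\dist(E,\spec(P+t^2M))\ge\gamma$, for any fixed $\gamma>0$. For $\eps\le\eps(\gamma)$, $L_1(t)$ is bounded on that set, and so $\dist(E,\spec(P+t_c^2M))\le\gamma$.
\end{proof}

\appendix
\section{A Cartan estimate in many variables}\label{app:cartan}

We use Jensen's formula and Landau's lemma \cite[\S3.9]{Titchmarsh} in the following form. Let $h$ be holomorphic for $|t-t_1|\le r'$, with $0<\sup|h|\le e^m|h(t_1)|$ and $m>1$. Then $h$ has at most $Cm$ zeros $z_i$ with $|z_i-t_1|\le r'/2$, and
\begin{equation}\label{eq:landau}
\Bigl|\frac{h'(t)}{h(t)}-\sum_i\frac1{t-z_i}\Bigr|\le\frac{Cm}{r'}\qquad\text{for }|t-t_1|\le r'/4 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cartan}]
Put $r=e^{-q}$ and $\varrho=e^{q^3}$.

\emph{Step 1: a derivative of low order is large.} Let $\omega\in\mathcal G$, and expand $F(\omega+t(\omega^*-\omega))=\sum c_it^i$. Then $|c_i|\le e^q4^{-i}$ and $\sum c_i=1$, so $\sum_{i\le q}|c_i|\ge\frac12$. On the other hand, $|c_i|\le\frac{(2n)^i}{i!}\max_{|\alpha|=i}|\partial^\alpha F(\omega)|$. Hence
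\[
\max_{|\alpha|\le q}|\partial^\alpha F(\omega)|\ge\tfrac12e^{-2}n^{-q}\ge e^{-2q^2}.
\]

\emph{Step 2: reduction to one variable.} Choose $\alpha$ maximizing $\varrho^{-|\alpha|}|\partial^\alpha F(\omega)|$ over $|\alpha|\le q$. The maximum is at least $e^{-2q^4}$. If $|F(\omega)|<e^{-q^5}$, then $\alpha\ne0$. Write $\alpha=\alpha'+e_j$ and $h=\partial^{\alpha'}F$. By maximality,
\begin{equation}\label{eq:logder}
|\partial_jh(\omega)|\ge\varrho\,|h(\omega)|,\qquad|\partial_jh(\omega)|\ge e^{-2q^4}.
\end{equation}
There are at most $(n+1)^q\le e^{2q^2}$ pairs $(\alpha',j)$. Fix one, and fix all variables except $t=\omega_j$. Let $X$ be the set of $t$ for which $\omega\in\mathcal G$ and \eqref{eq:logder} holds.

\emph{Step 3: the measure of $X$.} Let $t_0\in X$. Cauchy's estimates on the polydisc give $|h(t)|\le q!\,r^{-q}e^q\le e^{2q^2}$ for $|t-t_0|\le r$. By the second bound in \eqref{eq:logder}, there is a complex $t_1$ with $|t_1-t_0|=r/16$ and $|h(t_1)|\ge\frac r{16}e^{-2q^4}$. Apply \eqref{eq:landau} with $r'=r/2$ and $m=3q^4$. Since $\varrho\gg q^4/r$, the first bound in \eqref{eq:logder} shows that every $t\in X$ with $|t-t_0|\le r/16$ lies within $Cq^4/\varrho$ of one of at most $Cq^4$ zeros.

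The set $X$ is covered by at most $C/r$ such neighborhoods of its points. Therefore
\[
\mu(X)\le Cr^{-1}q^4(q^4/\varrho)^\beta\le e^{-\beta q^3/2}
\]
for $q$ large. Integrating in the other variables and summing over $(\alpha',j)$ gives the bound $e^{2q^2-\beta q^3/2}\le e^{-q^2}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bal26} G.~Bal, Homogenization theory of topological Anderson insulators: genuine gaps and pseudo-gaps, arXiv:2610.38150 (2026).
\bibitem{Bal22} G.~Bal, Topological invariants for interface modes, Comm. Partial Differential Equations 47 (2022).
\bibitem{BalDang} G.~Bal and T.~Dang, Topological Anderson insulators by homogenization theory, Comm. Partial Differential Equations 49 (2024).
\bibitem{BY} S.~Becker and M.~Yang, Don't mind the gap: absolutely continuous edge spectrum in a mobility gap, arXiv:2609.25000 (2026).
\bibitem{BSS} A.~Bols, J.~Schenker and J.~Shapiro, Fredholm homotopies for strongly-disordered 2D insulators, Comm. Math. Phys. 397 (2023).
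\bibitem{Bourgain} J.~Bourgain, An approach to Wegner's estimate using subharmonicity, J. Stat. Phys. 134 (2009).
\bibitem{CCW} A.~Carbery, M.~Christ and J.~Wright, Multidimensional van der Corput and sublevel set estimates, J. Amer. Math. Soc. 12 (1999).
\bibitem{Chulaevsky} V.~Chulaevsky, From fixed-energy localization analysis to dynamical localization: an elementary path, J. Stat. Phys. 154 (2014).
\bibitem{DGJ} T.~Dang, Y.~Gorb and S.~Jim\'enez Bola\~nos, A point-free theory of quantitative homogenization, arXiv:2608.05077 (2026).
\bibitem{vDK} H.~von Dreifus and A.~Klein, A new proof of localization in the Anderson tight binding model, Comm. Math. Phys. 124 (1989).
\bibitem{EGS} A.~Elgart, G.~M.~Graf and J.~Schenker, Equality of the bulk and edge Hall conductances in a mobility gap, Comm. Math. Phys. 259 (2005).
\bibitem{ESS} A.~Elgart, M.~Shamis and S.~Sodin, Localisation for non-monotone Schr\"odinger operators, J. Eur. Math. Soc. 16 (2014).
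\bibitem{ETV} A.~Elgart, M.~Tautenhahn and I.~Veseli\'c, Localization via fractional moments for models on $\Z$ with single-site potentials of finite support, J. Phys. A 43 (2010).
\bibitem{FS} J.~Fr\"ohlich and T.~Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, Comm. Math. Phys. 88 (1983).
\bibitem{GKS} F.~Germinet, A.~Klein and J.~Schenker, Dynamical delocalization in random Landau Hamiltonians, Ann. of Math. 166 (2007).
\bibitem{GO} L.~Grafakos and S.~Oh, The Kato--Ponce inequality, Comm. Partial Differential Equations 39 (2014).
\bibitem{GWATB} C.~W.~Groth, M.~Wimmer, A.~R.~Akhmerov, J.~Tworzyd{\l}o and C.~W.~J.~Beenakker, Theory of the topological Anderson insulator, Phys. Rev. Lett. 103 (2009).
\bibitem{Kruger} H.~Kr\"uger, Localization for random operators with non-monotone potentials with exponentially decaying correlations, Ann. Henri Poincar\'e 13 (2012).
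\bibitem{LCJS} J.~Li, R.-L.~Chu, J.~K.~Jain and S.-Q.~Shen, Topological Anderson insulator, Phys. Rev. Lett. 102 (2009).
\bibitem{NSV} F.~Nazarov, M.~Sodin and A.~Volberg, Local dimension-free estimates for volumes of sublevel sets of analytic functions, Israel J. Math. 133 (2003).
\bibitem{PRR} G.~Panati, C.~Rojas-Molina and V.~Rossi, Dynamical delocalization in disordered 2D Chern insulators, arXiv:2604.27194 (2026).
\bibitem{QB} S.~Quinn and G.~Bal, Approximations of interface topological invariants, SIAM J. Math. Anal. 56 (2024).
\bibitem{RS} M.~Reed and B.~Simon, Methods of Modern Mathematical Physics I, Academic Press, 1980.
\bibitem{ST} J.~Shapiro and C.~Tauber, Strongly disordered Floquet topological systems, Ann. Henri Poincar\'e 20 (2019).
\bibitem{Talagrand} M.~Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, Publ. Math. IH\'ES 81 (1995).
\bibitem{Titchmarsh} E.~C.~Titchmarsh, The Theory of the Riemann Zeta-Function, 2nd ed., Oxford University Press, 1986.
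\end{thebibliography}
\end{document}
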